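\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]

\numberwithin{equation}{section}

\title{A Short Proof of the Pointwise Bound for\\
Polyharmonic Inequalities at an Isolated Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghergu, Moradifam, and Taliaferro proved that the nonnegative classical
solutions of
\[
 -\Delta^m u\ge 0\quad\text{in}\quad B_1(0)\setminus\{0\}\subset\R^n
\]
obey a pointwise a priori bound at the origin exactly when $m$ is even
or $n<2m$, the best bound being the fundamental solution of $-\Delta$.
We give a short proof which needs no representation formula at the
singularity. A mean value inequality bounds $u$ by its spherical
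averages, and repeated integration in one variable bounds the averages.
We also recover their estimates for the derivatives of $u$.
\medskip

\noindent{\it Keywords:} Polyharmonic inequality, isolated singularity,
mean value inequality.

\noindent 2020 Mathematics Subject Classification Codes: 31B30, 35B09,
35B45, 35R45.
\end{abstract}

\section{Introduction}\label{sec1}

A nonnegative superharmonic function in a punctured ball can grow as
fast as we please along a sequence tending to the puncture. For
\begin{equation}\label{ineq}
 -\Delta^m u\ge 0\quad\text{in}\quad B_1(0)\setminus\{0\}\subset\R^n,
\end{equation}
whether this can happen depends on $m$ and $n$. Call a continuous
function $\psi\colon(0,1)\to(0,\infty)$ a \emph{pointwise a priori bound}
for \eqref{ineq} if every nonnegative $C^{2m}$ solution is $O(\psi(|x|))$
as $x\to0$, and set
\[
 \Gamma(r)=\begin{cases} r^{2-n}&\text{if $n\ge3$,}\\
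 \log(5/r)&\text{if $n=2$.}\end{cases}
\]
Our purpose is to give a short proof of the following theorem of Ghergu,
Moradifam, and Taliaferro \cite[Theorem 1.1]{GMT}.

\begin{thm}\label{thm1}
Let $n\ge2$ and $m\ge1$ be integers. Then \eqref{ineq} has a pointwise a
priori bound if and only if
\begin{equation}\label{cond}
 \text{$m$ is even}\quad\text{or}\quad n<2m.
\end{equation}
When \eqref{cond} holds, $\Gamma$ is such a bound, and it is optimal:
every pointwise a priori bound $\psi$ satisfies $\Gamma(r)=O(\psi(r))$ as
$r\to0^+$.
\end{thm}

The proof in \cite{GMT} has three stages. The first shows that
$|x|^{2m-2}\Delta^m u$ is integrable near the origin. The second, which
extends an argument of Brezis and Lions \cite{BL}, represents $u$ as the
sum of a potential with a Taylor-corrected kernel, a polyharmonic
function, and derivatives of the fundamental solution $\Phi$ of
$\Delta^m$. The third estimates the kernel separately for each form of
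$\Phi$. The later papers \cite{GT,T} quote the result, and we know of no
other proof.

Our proof uses none of these stages. We test \eqref{ineq} against one
nonnegative function supported in the ball of radius $|x|/2$ about $x$,
which stays away from the singularity. This bounds $u(x)$ by the averages
of $u$ over nearby spheres centered at the origin. The averages are
$O(\Gamma)$ because, for radial $w$, an upper bound $\Delta w\le C\Gamma$
implies an upper bound of the same form for $w$. All pairs $(m,n)$
satisfying \eqref{cond} are treated at once. The whole proof is in
Sections \ref{sec2} and \ref{sec3}, and the only result it quotes is the
classical formula for $\Phi$.

In \cite{GMT} the bound for $u$ comes as part of the following estimates
\cite[Theorem 1.3]{GMT}. We do not need them for Theorem \ref{thm1}, but
we show in Section \ref{sec4} that our method gives them too.

\begin{thm}\label{thm2}
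Let $n\ge2$ and $m\ge1$, and suppose $u\in C^{2m}(B_2(0)\setminus\{0\})$
satisfies $u\ge0$ and $-\Delta^m u\ge0$. Then there is a constant $C$
such that, for $0<|x|<1$,
\begin{equation}\label{der1}
 (-1)^{m+\sigma}\Delta^\sigma u(x)\le C\,|\Gamma^{(2\sigma)}(|x|)|,
 \qquad \sigma=0,1,\dots,m,
\end{equation}
and
\begin{equation}\label{der2}
 |D^\beta u(x)|\le C\,|\Gamma^{(|\beta|)}(|x|)|
 \quad\text{whenever}\quad
 |\beta|\le\begin{cases}2m-n&\text{for odd $n$,}\\
 2m-n-1&\text{for even $n$.}\end{cases}
\end{equation}
\end{thm}

The results of \cite{GMT} for exterior domains are deduced there from
these two theorems by the Kelvin transform, so they too become
independent of the representation formula. We do not reprove that
formula, which has other uses \cite{GT,T}.

Several of our ingredients are known. Taliaferro \cite[Section 2]{T}
pointed out that \eqref{cond} holds exactly when $\Phi$ is bounded below
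near the origin, and explained the theorem by this fact together with the
representation formula. Cutting off a fundamental solution, as in Lemma
\ref{mean}, is the classical parametrix device, and for $\Delta^m u=0$
that lemma is a standard interior estimate; see e.g.\ \cite{M}. For
nonnegative $u$, Lemma \ref{radial} is the radial bound recorded in
\cite[Section 2]{T}, an integrated form of which is obtained by a longer
argument in \cite[Lemmas 2.1--2.4]{GMT}. Our contribution is the
observation that the two lemmas have proofs of a few lines and together
give the bound. The example for the necessity of \eqref{cond} is that of
\cite[Proposition 5.1]{GMT}. For the derivative estimates in the plane,
and only there, we use a Taylor-corrected kernel, an idea taken from
\cite{FKM,GMT,HK}.

\section{Preliminary results}\label{sec2}

We write $B_r=B_r(0)$, and $C$ denotes a positive constant which may
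change at each occurrence. Recall (see e.g.\ \cite{ACP}) that
$\Delta^m\Phi=\delta$ in $\R^n$, where
\begin{equation}\label{Phi}
 \Phi(x)=\Phi_m(x)=c\begin{cases}
 |x|^{2m-n}\log(5/|x|)&\text{if $n$ is even and $n\le2m$,}\\
 |x|^{2m-n}&\text{otherwise,}\end{cases}
\end{equation}
and $c=c(m,n)$ is a nonzero constant whose sign is $(-1)^m$ when
$n\ge2m$. Thus
\begin{equation}\label{sign}
 \text{$\Phi$ is bounded near $0$ if $n<2m$,}\qquad
 \lim_{x\to0}(-1)^m\Phi(x)=+\infty\ \text{ if $n\ge2m$.}
\end{equation}

\begin{lem}\label{mean}
Assume \eqref{cond}. If $u\in C^{2m}(B_\rho(x))$ satisfies $u\ge0$ and
$\Delta^m u\le0$, then
\[
 u(x)\le\frac{C}{\rho^n}\int_{B_\rho(x)}u(y)\,dy,
\]
where $C$ depends only on $m$ and $n$.
\end{lem}

\begin{proof}
After translating and scaling, we may take $x=0$ and $\rho=1$. By
\eqref{cond} and \eqref{sign} there is a constant $M$ with $\Phi+M\ge0$
in $B_1\setminus\{0\}$. Fix a nonnegative $\eta\in C_0^\infty(B_1)$ equal
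to $1$ near $0$, and let
\[
 K=\eta\,(\Phi+M)\ge0.
\]
The distribution $\Delta^mK$ equals $\delta$ near $0$ and is smooth away
from $0$, so $g:=\delta-\Delta^mK$ belongs to $C_0^\infty(B_1)$. This
means that
\begin{equation}\label{test}
 u(0)=\int_{B_1}K\,\Delta^m u\,dy+\int_{B_1}g\,u\,dy
\end{equation}
for smooth $u$, and hence, by mollification, for $u\in C^{2m}(B_1)$. The
first integral is nonpositive and the second is at most
$\max|g|\int_{B_1}u\,dy$.
\end{proof}

\begin{lem}\label{radial}
Let $0<R\le1$, and suppose $u$ is $C^{2m}$ and $\Delta^m u\le0$ for
$0<|x|\le R$. Then the average $\bar u(r)$ of $u$ over the sphere $|x|=r$
satisfies
\[
 \bar u(r)\le C\,\Gamma(r)\quad\text{for}\quad 0<r\le R.
\]
\end{lem}

\begin{proof}
Let $w(r)$ be a radial $C^2$ function with
$\Delta w=r^{1-n}(r^{n-1}w')'\le C\Gamma$ on $(0,R]$. Since
$r^{n-1}\Gamma(r)$ is integrable on $(0,R)$, integration from $r$ to $R$
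gives $-r^{n-1}w'(r)\le C$. A second integration gives
\[
 w(r)\le w(R)+C\int_r^R s^{1-n}\,ds\le C\,\Gamma(r).
\]
Averaging commutes with $\Delta$, so $\Delta^m\bar u\le0$. We can
therefore apply the preceding step in turn to
$w=\Delta^{m-1}\bar u,\ \Delta^{m-2}\bar u,\dots,\ \bar u$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[Sufficiency and optimality]
Assume \eqref{cond} and let $u$ be a nonnegative $C^{2m}$ solution of
\eqref{ineq}. Let $0<|x|\le1/2$ and $\rho=|x|/2$. The ball $B_\rho(x)$
lies in the shell $\rho<|y|<3\rho$. Since $u\ge0$, Lemma \ref{mean} and
Lemma \ref{radial} with $R=3/4$ give
\begin{equation}\label{chain}
 u(x)\le\frac{C}{\rho^n}\int_{B_\rho(x)}u\,dy
 \le\frac{C}{\rho^n}\int_\rho^{3\rho}\bar u(r)\,r^{n-1}\,dr
 \le C\,\Gamma(\rho)\le C\,\Gamma(|x|).
\end{equation}
So $\Gamma$ is a pointwise a priori bound. It is optimal because
$\Gamma(|x|)$ is itself a positive solution of \eqref{ineq}.
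\end{proof}

\begin{proof}[Necessity]
Suppose $m$ is odd and $n\ge2m$. Then $-\Phi(z)$ is positive for
$0<|z|<2$ and tends to $+\infty$ as $z\to0$. Given a continuous
$\psi\colon(0,1)\to(0,\infty)$, pick points $x_j$ with $|x_j|=2^{-j}$,
$j\ge1$, and radii $r_j\in(0,|x_j|/4)$ such that
\[
 -\Phi(z)\ge j\,2^j\psi(|x_j|)\quad\text{for}\quad 0<|z|<r_j.
\]
Choose nonnegative $f_j\in C_0^\infty(B_{r_j}(x_j))$ with integral
$2^{-j}$. Then $f=\sum_jf_j$ is integrable, supported in $B_1$, and
smooth away from $0$. Hence $u=-\Phi*f$ is smooth and positive in
$B_1\setminus\{0\}$, and $-\Delta^m u=f\ge0$ there. Since
\[
 u(x_j)\ge\int-\Phi(x_j-y)f_j(y)\,dy\ge j\,\psi(|x_j|),
\]
$\psi$ is not a pointwise a priori bound.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

As in \cite{GMT}, we treat \eqref{der1} and \eqref{der2} together by
considering operators $L=\sum_{|\beta|=b}c_\beta D^\beta$ with real
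constant coefficients and $0\le b\le2m-1$. For such $L$ the distribution
$L\Phi$ is a locally integrable function, and
\begin{equation}\label{LPhi}
 \int(L\Phi)(x-y)\,\Delta^m\varphi(y)\,dy=L\varphi(x)
 \quad\text{for}\quad\varphi\in C_0^\infty(\R^n).
\end{equation}

\begin{pro}\label{prop}
Let $u$ be as in Theorem \ref{thm2}. If $L\Phi$ is bounded below near
$0$, then
\[
 Lu(x)\le C\,|\Gamma^{(b)}(|x|)|\quad\text{for}\quad0<|x|<1.
\]
\end{pro}

\begin{proof}
By continuity it is enough to consider $0<|x|\le1/2$.
\medskip

\noindent{\bf Case I.} Suppose $n\ge3$ or $b=0$. Repeat the proof of
Lemma \ref{mean} with $(L\Phi)(-y)$ in place of $\Phi(y)$. By
\eqref{LPhi}, the left side of \eqref{test} becomes $Lu(0)$, so scaling
gives $Lu(x)\le C\rho^{-n-b}\int_{B_\rho(x)}u\,dy$ with $\rho=|x|/2$. As
in \eqref{chain}, we get $Lu(x)\le C|x|^{-b}\Gamma(|x|)$, which is the
assertion.
\medskip

\noindent{\bf Case II.} Suppose $n=2$ and $b\ge1$. We must prove
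$Lu(x)\le C|x|^{-b}$. The argument of Case I loses a logarithm, so we use
a cutoff with larger support. Fix $\zeta\in C_0^\infty(B_2)$ with
$0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For $0<\vp<1/4$ let
\[
 \chi_\vp(y)=\zeta(y)\bigl(1-\zeta(y/\vp)\bigr),\qquad
 A_\vp=\{\vp\le|y|\le2\vp\},\qquad
 S=(\operatorname{supp}\zeta)\setminus B_1.
\]
Then $\chi_\vp$ is locally constant outside $A_\vp\cup S$. For $W$ smooth
near $A_\vp\cup S$, put
\[
 E_\vp(W)=-\int_{A_\vp\cup S}u\,\Delta^m(\chi_\vp W)\,dy.
\]
Lemma \ref{radial} gives $\int_{A_\vp}u\,dy\le C\vp^2\log(5/\vp)$, so by
the Leibniz rule
\begin{equation}\label{error}
 |E_\vp(W)|\le C\sum_{j=0}^{2m}\Bigl(\max_S|D^jW|
 +\vp^{\,j+2-2m}\log\frac5\vp\,\max_{A_\vp}|D^jW|\Bigr).
\end{equation}
Let $f=-\Delta^m u\ge0$. We apply \eqref{error} twice.

First take $W=|y|^{2m-2}\log(|y|/\vp)$. This function is nonnegative on
the support of $\chi_\vp$, and $\Delta^mW=0$ for $y\ne0$. Also
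$|D^jW|\le C\vp^{2m-2-j}$ on $A_\vp$ and $|D^jW|\le C\log(5/\vp)$ on $S$.
Integration by parts and \eqref{error} give
\[
 \int\chi_\vp Wf\,dy=E_\vp(W)\le C\log\frac5\vp.
\]
Dividing by $\log(5/\vp)$ and letting $\vp\to0$, we find by Fatou's lemma
that
\begin{equation}\label{moment}
 \int\zeta(y)\,|y|^{2m-2}f(y)\,dy<\infty.
\end{equation}

Next let $K_x(y)$ be $(L\Phi)(x-y)$ minus its Taylor polynomial in $y$ of
degree $2m-2$ at $y=0$. We claim that, for all $x\ne0$,
\begin{alignat}{2}
 |D^jK_x(y)|&\le C|x|^{-b}|y|^{2m-2-j}
 &\quad&\text{for $|y|\ge2|x|$ and $0\le j\le2m$,}\label{far}\\
 -K_x(y)&\le C|x|^{-b}|y|^{2m-2}&\quad&\text{for $y\ne x$.}\label{lower}
\end{alignat}
Indeed, by \eqref{Phi}, for $t>0$ the difference
$(L\Phi)(tz)-t^{2m-2-b}(L\Phi)(z)$ is a polynomial in $z$ of degree at
most $2m-2$. Hence $K_{tx}(ty)=t^{2m-2-b}K_x(y)$, and we may assume
$|x|=1$. The Taylor polynomial then has bounded coefficients, and
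\[
 |(D^jL\Phi)(x-y)|\le C|y|^{2m-2-b-j}\log|y|\quad\text{for}\quad|y|\ge2.
\]
Since $b\ge1$, this proves \eqref{far}. Inequality \eqref{lower} follows
from \eqref{far} when $|y|\ge2$, from Taylor's theorem when $|y|\le1/2$,
and from the lower bound on $L\Phi$ in between.

Now fix $x$ with $0<|x|\le1/2$ and let $\vp<|x|/2$, so that $\chi_\vp=1$
near $x$. Since $\Delta^m$ annihilates the Taylor polynomial,
\eqref{LPhi} gives, as in \eqref{test},
\[
 Lu(x)=-\int\chi_\vp K_x\,f\,dy+E_\vp(K_x).
\]
The first term is at most $C|x|^{-b}$ by \eqref{lower} and
\eqref{moment}. By Taylor's theorem, $D^jK_x=O(\vp^{2m-1-j})$ on $A_\vp$
as $\vp\to0$ with $x$ fixed. Thus \eqref{error} and \eqref{far} give
$|E_\vp(K_x)|\le C|x|^{-b}+O(\vp\log(5/\vp))$, with $C$ independent of
$x$. Letting $\vp\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\sigma=m$, the left side of \eqref{der1} is nonpositive. For
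$\sigma<m$, let $k=m-\sigma$. The distribution
$\Delta^\sigma\Phi_m-\Phi_k$ is annihilated by $\Delta^k$, so it is
smooth, and $(-1)^k\Phi_k$ is bounded below near $0$ by \eqref{sign}.
Hence Proposition \ref{prop} applies to $L=(-1)^{m+\sigma}\Delta^\sigma$
and gives \eqref{der1}. For $\beta$ as in \eqref{der2}, formula
\eqref{Phi} shows that $D^\beta\Phi$ is bounded near $0$. Hence
Proposition \ref{prop} applies to both $L=D^\beta$ and $L=-D^\beta$ and
gives \eqref{der2}.
\end{proof}

\end{document}
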